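\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,hyperref}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\counterwithin{equation}{section}

\begin{document}

\title{A short proof of the Suk--Zeng bound\\ for point sets in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Suppose that every hyperplane contains at most $d+1$ of $N$ given points in $\mathbb{R}^d$, and let $\alpha_d(N)$ be the largest number of them that can always be chosen in general position. For $d\geq 3$, Suk and Zeng proved that $\alpha_d(N) < N^{\frac12+\frac1{2d}+o(1)}$ when $d$ is odd and $\alpha_d(N) < N^{\frac12+\frac1{d-1}+o(1)}$ when $d$ is even. Their proof applies the hypergraph container theorem repeatedly. We give a short, self-contained proof that needs only two greedy procedures, the Cauchy--Schwarz inequality, and a first moment computation.
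\end{abstract}

\section{Introduction}

We say that finitely many points of $\mathbb{R}^d$ are in \emph{general position} if every hyperplane contains at most $d$ of them. Given $N$ points of which every hyperplane contains at most $d+1$, how many can be chosen in general position? We write $\alpha_d(N)$ for the largest number that can always be guaranteed.

The planar question goes back to Erd\H os \cite{erdos}. F\"uredi \cite{F} proved that $\Omega(\sqrt{N\log N})\leq\alpha_2(N)\leq o(N)$. The first polynomial saving, $\alpha_2(N)<N^{5/6+o(1)}$, was obtained by Balogh and Solymosi \cite{BS} with the hypergraph container theorem \cite{BMS,ST}. Recently, Roche-Newton \cite{RN} reached the exponent $4/5$ in a dual version of the problem that allows many parallel lines.

For $d\geq 3$, Cardinal, T\'oth, and Wood \cite{CTW} gave the lower bound $\Omega((N\log N)^{1/d})$, and Mili\'cevi\'c \cite{M} gave the upper bound $o(N)$. Suk and Zeng \cite{SZ} then established the following theorem, which we reprove here.

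\begin{theorem}[Suk--Zeng]\label{main}
Fix $d\geq 3$. Then $\alpha_d(N) < N^{\frac12+\frac1{2d}+o(1)}$ for odd $d$, and $\alpha_d(N) < N^{\frac12+\frac1{d-1}+o(1)}$ for even $d$.
\end{theorem}

\noindent Both exponents equal $\frac{d+1}{2k}$, where $k$ is the largest odd integer not exceeding $d$, and we treat the two cases together.

As in \cite{BS,SZ}, we take a random subset of a grid, delete some points, and project. As in \cite{SZ}, affine dependences come from equal sums. The difficulty is to show that the subsets of the grid with no such dependence are covered by a few small sets, called containers. Suk and Zeng prove supersaturation for non-degenerate tuples on a flat, bound all co-degrees of the resulting hypergraph, and iterate the container theorem along a tree. We use no hypergraph and no container theorem. Instead, we choose a few points greedily so that their sums rarely coincide. These points define an ordinary graph, and one pass through that graph produces the container.

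The closest earlier argument is due to Dellamonica, Kohayakawa, Lee, R\"odl, and Samotij \cite{DKLRS}, who counted $B_h$-sets of a given size (see \cite{KLRS} for Sidon sets). From them we take the plan of first controlling representation numbers by an exponential moment and then applying the graph algorithm of Kleitman and Winston \cite{KW,Sam}. Our contribution is to bring this plan to the geometric problem and to carry it out in about a page. We charge each sum to its most recently chosen term, so that a single potential, of the kind familiar from multiplicative weights \cite{AHK}, controls sums of all lengths and sign patterns at once. No result of these papers is assumed.

Suk and Zeng also introduced $\alpha_{d,s}(N)$, which is defined like $\alpha_d(N)$ except that a hyperplane may contain up to $d+s-1$ of the given points. Changing one parameter in our proof gives the following.

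\begin{theorem}\label{general}
Fix $d\geq 3$ and $s\geq 2$, and let $k$ be the largest odd integer not exceeding $d$. Then $\alpha_{d,s}(N)\leq N^{\gamma+o(1)}$, where $\gamma=\max\left\{\frac12,\frac{d+s-1}{ks}\right\}$.
\end{theorem}

\noindent This contains Theorem~1.2 of \cite{SZ}, which gives the exponent $\frac12$ when $ks+2>2d+2s$.

We write $[n]=\{1,\dots,n\}$ and call a $j$-dimensional affine subspace a \emph{$j$-flat}. Logarithms are binary. Implicit constants may depend on the fixed integers $d,s,k,D$ and on nothing else.

\section{Containers for sets without equal sums}\label{sec_containers}

Fix an odd integer $k=2r+1\geq 3$ and a dimension $D$. Call a set $I\subset\mathbb{Z}^D$ \emph{free} if the equation
\begin{equation}\label{sums}
x_0+x_1+\dots+x_r=y_0+y_1+\dots+y_r
\end{equation}
has no solution in $k+1$ distinct points of $I$.

\begin{lemma}\label{containers}
Let $n$ be large and $t=\lceil n^{D/k}\rceil$. There is a family $\mathcal{C}$ of at most $2^{O(t\log^{k+1}t)}$ subsets of $[n]^D$, each of size $O(t^{k-1})$, such that every free subset of $[n]^D$ lies in a member of $\mathcal{C}$.
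\end{lemma}

\begin{proof}
Let $I\subset[n]^D$ be free. We shall find a set of size $O(t^{k-1})$ that contains $I$ and is determined by a list of $O(t\log^k t)$ grid points. The grid has at most $t^k$ points, so there are $2^{O(t\log^{k+1}t)}$ such lists, and the lemma will follow.

Every signed sum of at most $k$ grid points lies in the box $Q=\{-kn,\dots,kn\}^D$. We have $|Q|\leq ct^k$, where $c=(3k)^D$.

\medskip

\noindent\emph{Step 1: choosing $t$ points whose sums rarely coincide.} We pick distinct points $a_1,a_2,\dots$ of $I$ one at a time. Suppose that $a_1,\dots,a_i$ have been picked, where $0\leq i\leq t$. Let $W_i$ be the set of signed sums of at most $k-2$ distinct points among them, including the empty sum $0$. Then $W_i=-W_i$ and $|W_i|\leq(2t+1)^{k-2}$. Define the \emph{load} of $v\in\mathbb{Z}^D$ and the \emph{potential} by
\begin{equation*}
\ell_i(v)=\left|\{j\in[i]: v\in a_j+W_{j-1}\}\right|
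\qquad\text{and}\qquad
\Phi_i=\sum_{v\in Q}2^{\ell_i(v)}.
\end{equation*}
Taking $a_{i+1}=x$ would raise the potential by $\sum_{w\in W_i}2^{\ell_i(x+w)}$, which we call the \emph{cost} of $x$. The costs of all $x\in[n]^D$ add up to at most $|W_i|\Phi_i$, since each $w$ contributes at most $\Phi_i$. Hence the set $B_i$ of grid points costing more than $\Phi_i/t$ satisfies
\begin{equation*}
|B_i|\leq t|W_i|=O(t^{k-1}).
\end{equation*}

While $i<t$, let $a_{i+1}$ be any point of $I$ outside $\{a_1,\dots,a_i\}\cup B_i$. If there is none, then $\{a_1,\dots,a_i\}\cup B_i$ contains $I$ and is determined by the list $a_1,\dots,a_i$, so we are done. We may therefore assume that we reach $A=\{a_1,\dots,a_t\}$. Then $\Phi_t\leq(1+1/t)^t|Q|\leq ect^k$. Loads vanish outside $Q$, so
\begin{equation*}
\ell_t(v)\leq L:=\log(ect^k)\quad\text{for all $v\in\mathbb{Z}^D$.}
\end{equation*}

\begin{claim}\label{few}
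For $0\leq j\leq k-1$, every $v\in\mathbb{Z}^D$ has at most $(2L)^j$ expressions of the form $\pm a_{i_1}\pm\dots\pm a_{i_j}$ with $i_1>\dots>i_j$.
\end{claim}

\begin{proof}[Proof of Claim]
The case $j=0$ is clear. For $j\geq1$, either $v$ or $-v$ lies in $a_{i_1}+W_{i_1-1}$, according to the sign of the first term. So there are at most $\ell_t(v)+\ell_t(-v)\leq 2L$ choices for the first term together with its sign. Subtract it from $v$ and apply induction.
\end{proof}

\noindent\emph{Step 2: a locally dense graph.} Let $\Delta$ be the set of vectors
\begin{equation*}
b_1+\dots+b_r-b_{r+1}-\dots-b_{2r}\qquad\text{with distinct $b_1,\dots,b_{2r}\in A$.}
\end{equation*}
By Claim~\ref{few}, each vector arises from at most $K:=(2r)!\,(2L)^{2r}=O(\log^{k-1}t)$ such tuples. We think of $u+\Delta$ as the neighborhood of $u$, and we put $R=ck^2t^{k-1}$ and $\beta=1/(2cKt)$.

\begin{claim}\label{dense}
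Every $U\subset[n]^D$ with $|U|\geq R$ has a point $u$ such that $|U\cap(u+\Delta)|\geq\beta|U|$.
\end{claim}

\begin{proof}[Proof of Claim]
We count the solutions of
\begin{equation*}
u+b_1+\dots+b_r=u'+b_{r+1}+\dots+b_{2r}\qquad\text{with $u,u'\in U$ and $b_1,\dots,b_{2r}\in A$.}
\end{equation*}
Both sides lie in $Q$, so by Cauchy--Schwarz there are at least $(|U|t^r)^2/|Q|\geq|U|^2/(ct)$ solutions. Since $u'$ is determined by the other variables, the number of solutions in which two of the $b_i$ coincide is at most
\begin{equation*}
\binom{2r}{2}t^{2r-1}|U|\leq\frac{k^2t^{k-2}|U|}{2}\leq\frac{|U|^2}{2ct}.
\end{equation*}
At least $|U|^2/(2ct)$ solutions remain. Each has $u'\in u+\Delta$, and each pair $(u,u')$ occurs in at most $K$ of them. So at least $\beta|U|^2$ pairs satisfy $u'\in u+\Delta$, and we average over $u$.
\end{proof}

\noindent\emph{Step 3: the Kleitman--Winston algorithm.} Start with $U=[n]^D\setminus A$ and $F=\emptyset$. While $|U|\geq R$, take the lexicographically first $u\in U$ satisfying Claim~\ref{dense} and remove it from $U$. If $u\in I$, also add $u$ to $F$ and remove all points of $u+\Delta$ from $U$.

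If $u\in I$, no point $u'\neq u$ removed along with $u$ belongs to $I$. Otherwise $u$, $u'$, and $2r$ points of $A$ would solve \eqref{sums} in distinct points of $I$. Hence $I\subset A\cup F\cup U$ at all times. Each addition to $F$ multiplies $|U|$ by at most $1-\beta$, so
\begin{equation*}
|F|=O(\beta^{-1}\log t)=O(t\log^k t).
\end{equation*}
At the end $|U|<R$, and since $k\geq3$, the set $A\cup F\cup U$ has size $O(t^{k-1})$. Finally, a point $u$ taken by the algorithm belongs to $I$ exactly when it belongs to the final set $F$. The whole run can thus be replayed from $A$ and $F$ alone, so listing $A$ and then $F$ determines $A\cup F\cup U$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec_main}

Fix $d\geq3$, and let $k$ be the largest odd integer not exceeding $d$. We first construct the point set in a higher dimension.

\begin{theorem}\label{lifted}
Fix $D>d$. For every large $N$, there is an $N$-point set $V\subset\mathbb{Z}^D$ that meets every $(d-1)$-flat in at most $d+1$ points, and whose free subsets all have size
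\begin{equation*}
O\left(N^{\frac{d+1}{2k}\cdot\frac{D}{D-d+1}}\log^{k+2}N\right).
\end{equation*}
\end{theorem}

Theorem~\ref{main} follows from this by a projection.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $V$ from Theorem~\ref{lifted}. Choose a linear map $\pi:\mathbb{R}^D\to\mathbb{R}^d$ under which any $d+1$ or fewer affinely independent points of $V$ stay affinely independent. Such a map exists because each of these finitely many conditions fails only on a proper algebraic set of matrices. Then $\pi(V)$ has $N$ points. Any $d+2$ points of $V$ include $d+1$ affinely independent ones, so every hyperplane contains at most $d+1$ points of $\pi(V)$.

Suppose that $I\subset V$, that $|I|\geq d+1$, and that $\pi(I)$ is in general position. Then any $d+1$ or fewer points of $\pi(I)$ are affinely independent. A solution of \eqref{sums} in distinct points of $I$ would project to an affine dependence among $k+1\leq d+1$ of them, so $I$ is free. Hence the bound in Theorem~\ref{lifted} is an upper bound for $\alpha_d(N)$. Since $D$ can be arbitrarily large, $\alpha_d(N)<N^{\frac{d+1}{2k}+o(1)}$.
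\end{proof}

\begin{proof}[Proof of Theorem~\ref{lifted}]
Let $n$ be the least positive integer such that
\begin{equation}\label{nchoice}
n^{D-d+1}\geq 2(2N)^{(d+1)/2},
\end{equation}
and let $t$ and $\mathcal{C}$ be as in Lemma~\ref{containers}. Choose a set $S$ of $2N$ points of $[n]^D$ uniformly at random. It contains any given $j$ points with probability at most $p^j$, where $p=2N/n^D$.

Call a set of $d+2$ grid points \emph{bad} if it lies on a $(d-1)$-flat. A bad set consists of $d$ points together with two more in their affine hull. A $j$-flat contains at most $n^j$ grid points, since its points are determined by some $j$ of their coordinates. So there are at most $n^{Dd+2(d-1)}$ bad sets, and the expected number inside $S$ is at most
\begin{equation*}
p^{d+2}n^{Dd+2(d-1)}=(2N)^{d+2}n^{-2(D-d+1)}\leq N/2.
\end{equation*}
By Markov's inequality, with probability at least $1/2$ the set $S$ contains at most $N$ bad sets.

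Next, \eqref{nchoice} gives $t^k\geq n^D\geq N^{k/2}$, so $N\leq t^2$. As $n^D=\Theta(t^k)$, it follows that $p|C|=O(t)$ for every $C\in\mathcal{C}$. Put $m=\lceil t\log^{k+2}t\rceil$. For large $N$, the probability that some $C\in\mathcal{C}$ contains $m$ points of $S$ is at most
\begin{equation*}
\sum_{C\in\mathcal{C}}\binom{|C|}{m}p^m\leq\sum_{C\in\mathcal{C}}\left(\frac{ep|C|}{m}\right)^m\leq 2^{O(t\log^{k+1}t)}\cdot2^{-m}=o(1).
\end{equation*}

Therefore some $S$ contains at most $N$ bad sets and has no free subset of size $m$. Delete a point from each bad set in $S$, and let $V$ consist of $N$ of the remaining points. By the choice of $n$, we have $t=O\big(N^{\frac{d+1}{2k}\cdot\frac{D}{D-d+1}}\big)$, which gives the required bound on $m$.
\end{proof}

\section{Proof of Theorem~\ref{general}}

We follow Section~\ref{sec_main} with \eqref{nchoice} replaced by $n^{D-d+1}\geq2(2N)^{k\gamma}$. A bad set now consists of $d+s$ grid points on a $(d-1)$-flat, and the same count shows that there are at most $n^{Dd+s(d-1)}$ of them. Since $sk\gamma\geq d+s-1$, the expected number inside $S$ is at most
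\begin{equation*}
(2N)^{d+s}n^{-s(D-d+1)}\leq 2N/2^s\leq N/2.
\end{equation*}
Since $\gamma\geq\frac12$, we still have $N\leq t^2$, so the union bound over $\mathcal{C}$ is unchanged. After deletion and projection, we have $N$ points in $\mathbb{R}^d$ with at most $d+s-1$ on each hyperplane, whose subsets in general position have size $O\big(N^{\gamma D/(D-d+1)}\log^{k+2}N\big)$. Taking $D$ arbitrarily large completes the proof. \qed

\section{Concluding remarks}

1. With one outside result, the factor $N^{o(1)}$ in Theorem~\ref{main} becomes a power of $\log N$. Katznelson \cite{K} proved that, for fixed $a>b>\rho\geq1$, there are $O(T^{a\rho})$ integer $a\times b$ matrices of rank $\rho$ and Euclidean norm at most $T$. Take $D=d+2$ in Section~\ref{sec_main}. Subtracting one point of a bad set from the others gives a $D\times(d+1)$ matrix of rank between $1$ and $d-1$, so there are only $O(n^{Dd})$ bad sets. We may then take $n^D=\Theta(N^{(d+1)/2})$ with a large enough constant, and the same proof gives
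\begin{equation*}
\alpha_d(N)=O\left(N^{\frac{d+1}{2k}}\log^{k+2}N\right).
\end{equation*}

\medskip

\noindent 2. For $d=3$, the exponent $2/3$ can be improved by projecting a cube, a construction also used in \cite{M}. A $2$-flat contains at most four points of $\{0,1\}^D$, so any $N$ of these points, with $D=\lceil\log N\rceil$, can serve as $V$. If two different pairs from the cube have equal sums, then the four points are distinct. Hence a free subset has all its pairwise sums distinct. Cohen, Litsyn, and Z\'emor \cite{CLZ} proved that such a subset of $\{0,1\}^D$ has at most $2^{0.5753D}$ points for large $D$. Thus $\alpha_3(N)=O(N^{0.5753})$.

\medskip

\noindent 3. The bound for even $d$ is weaker because the Cauchy--Schwarz step in Claim~\ref{dense} needs equally many terms on both sides of \eqref{sums}.

\begin{problem}
Is $\alpha_d(N)\leq N^{\frac12+\frac1{2d}+o(1)}$ also for even $d\geq4$?
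\end{problem}

\end{document}
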